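\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\last}{last}

\begin{document}

\title[Large spaces with prescribed algebras of operators]{On large quasi-Banach spaces with prescribed algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

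\begin{abstract}
Because of the Hahn--Banach theorem, a Banach space can have few operators only modulo an ideal. We show that an arbitrarily small departure from local convexity removes every restriction. In ZFC, for each $0<p<1$, each unital Banach algebra $A$ and each infinite cardinal $\kappa\geq\dens A$ there is a $p$-Banach space of density $\kappa$ whose algebra of all bounded operators is isometrically isomorphic to $A$. More generally, the algebras of operators on quasi-Banach spaces are exactly the unital quasi-Banach algebras. In particular, in every infinite density there is a space whose only operators are scalars. This rigidity can survive all forcing extensions exactly below the first $\omega$-Erd\H os cardinal. A proper class of spaces with no nonzero operators between distinct members exists exactly when Vop\v enka's principle fails.
\end{abstract}

\maketitle

\section{Introduction}

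An infinite dimensional quasi-Banach space $X$ is called rigid if the algebra $\B(X)$ of its bounded linear operators consists of the scalar multiples of the identity. No Banach space is rigid, as the Hahn--Banach theorem provides operators of rank one. The theory of Banach spaces with few operators comes as close to rigidity as this allows. On the hereditarily indecomposable space of Gowers and Maurey \cite{gm} every operator is a scalar plus a strictly singular operator, and on that of Argyros and Haydon \cite{ah} a scalar plus a compact one. The density of a hereditarily indecomposable Banach space cannot exceed $2^\omega$ (\cite{py}, \cite{at}).

Koszmider \cite{few} constructed spaces $C(K)$ on which every operator is a multiplication plus a weakly compact operator. In \cite{large} he showed by forcing that such a space can be indecomposable and of density $2^{2^\omega}$. Under the generalized continuum hypothesis, Koszmider, Shelah and \'Swi\c etek \cite{kss} obtained arbitrarily large examples, addressing a question of Argyros. A related line of research asks which algebras occur as $\B(X)$ modulo an ideal. For instance, every separable $C(K)$ is a Calkin algebra \cite{motakis}, while some unital Banach algebras are not \cite{aa}.

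Outside the locally convex world the error term can disappear: Kalton and Roberts \cite{kr} constructed separable rigid quasi-Banach spaces. In this paper we show that there the questions about sizes and about algebras have a complete answer. It needs no additional axioms and no assumption on cardinal arithmetic.

For $0<r\leq1$, an $r$-norm is a positive definite, absolutely homogeneous function with $\|x+y\|^r\leq\|x\|^r+\|y\|^r$. An $r$-Banach space is a complete $r$-normed space. In a unital $r$-Banach algebra we also require $\|ab\|\leq\|a\|\|b\|$ and $\|1\|=1$. The case $r=1$ gives Banach spaces and Banach algebras. Our main result is the following.

\begin{theorem}\label{main}
Let $0<p<r\leq1$, let $A$ be a unital $r$-Banach algebra and let $\kappa\geq\dens A$ be an infinite cardinal. There is an infinite dimensional $p$-Banach space $X$ such that:
\begin{enumerate}
\item the density of $X$ is $\kappa$,
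\item $\B(X)$ is isometrically isomorphic to $A$,
\item $X$ has an equivalent $q$-norm for every $q<r$.
\end{enumerate}
Moreover, there are $2^\kappa$ such spaces with no nonzero bounded operator from one of them into another.
\end{theorem}

By the Aoki--Rolewicz theorem (see \cite{kpr}) every quasi-norm is equivalent to an $r$-norm for some $r$. Passing to the norms of the left multiplications, one sees that every unital quasi-Banach algebra is isomorphic to a unital $r$-Banach algebra. So \emph{a quasi-Banach algebra is isomorphic to $\B(X)$ for some nonzero quasi-Banach space $X$ if and only if it has a unit}. For $A$ equal to the scalar field we can also prescribe a subspace.

\begin{corollary}\label{rigid}
Let $0<p<r\leq1$ and let $\kappa$ be an infinite cardinal. Every $r$-Banach space of density at most $\kappa$ embeds isometrically into a rigid $p$-Banach space of density $\kappa$.
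\end{corollary}

A rigid space has no nontrivial complemented subspace, and it is isomorphic to no proper subspace and to no proper quotient of itself. Thus the corollary gives, in every density, the counterparts of the properties obtained in \cite{large}. It applies also to $\ell_\infty$, which is complemented in every Banach space containing it.

Both results follow from Theorem \ref{embedding}, which embeds whole categories of modules into the category of $p$-Banach spaces. Set theory does limit rigidity, but only in two further directions, and we locate both limits. Call $X$ absolutely rigid if its completion in every generic extension of the universe is rigid.

\begin{theorem}\label{limits}
Let $0<p<1$.
\begin{enumerate}
\item Vop\v enka's principle holds if and only if every proper class of nonzero $p$-Banach spaces has distinct members $X,Y$ with $\B(X,Y)\neq\{0\}$.
\item An infinite cardinal $\kappa$ is the density of an absolutely rigid $p$-Banach space if and only if $\kappa\not\to(\omega)^{<\omega}_2$, that is, if and only if there is no $\omega$-Erd\H os cardinal $\leq\kappa$.
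\end{enumerate}
\end{theorem}

We stress that our spaces are not locally convex, and that Theorem \ref{main} is false for $p=1$. The results of this paper therefore do not imply those of \cite{large} or \cite{kss}, and they do not produce new indecomposable Banach spaces. We do not know whether one can take $p=r$ in Theorem \ref{main} when $r<1$. We also do not know whether an indecomposable Banach space of density bigger than $2^\omega$ must contain $\ell_1$.

Our construction combines ideas from two sources. Kalton and Roberts \cite{kr} single out a sequence of vectors by splitting them inside finite dimensional spaces $\ell_{q_n}^{l_n}$ with increasing exponents. We give a vector-valued and functorial version of this device, which singles out subspaces of any size. The plan of realizing an algebra first on a space with distinguished subspaces comes from Corner's work on modules \cite{corner}. The use of stationary sets for this purpose goes back to Shelah \cite{shelah74}, and the use of ladders for rigidity to Vop\v enka, Pultr and Hedrl\'\i n \cite{vph}. Theorem \ref{limits} is modelled on results for abelian groups due to Prze\'zdziecki \cite{prz}, Eklof and Shelah \cite{es}, and G\"obel and Shelah \cite{gs}.

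Section 2 introduces the ambient function spaces. In Section 3 we turn a space with countably many distinguished subspaces into a single $p$-Banach space with the same operators. Section 4 is combinatorial and provides rigid systems of partial functions in every cardinality. Theorem \ref{main} and Corollary \ref{rigid} are proved in Section 5. Theorem \ref{limits} is proved in Section 6, the only place where forcing and large cardinals appear.

The scalar field $\K$ is real or complex, and all operators are linear and bounded. We follow \cite{kpr} for quasi-Banach spaces and \cite{jech}, \cite{kanamori} for set theory.

\section{Spaces of functions with mixed norms}

Fix $0<p<r\leq1$ and numbers $p\leq q_1<q_2<\cdots$ converging to $r$. Choose integers $l_n\geq2$ recursively so that
\begin{equation}\label{growth}
C_n\,l_n^{1/q_{n+1}-1/q_n}\leq\frac1n,\qquad\text{where } C_n=\prod_{1\leq m<n}l_m^{1/q_m}.
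\end{equation}
This is possible since the exponent is negative and $C_n$ does not depend on $l_n$. Put $I_n=\{1,\dots,l_n\}$. Recall that an $s$-norm is also an $s'$-norm for every $s'\leq s$.

\begin{definition}
Let $Y$ be a $p$-normed space and $0\leq n\leq m$. By $L_{n,m}(Y)$ we denote the space of all functions from $I_{n+1}\times\dots\times I_m$ into $Y$. Thus $L_{n,n}(Y)=Y$, and for $m>n$ we define recursively
$$\|F\|=\Big(\frac1{l_m}\sum_{i\in I_m}\|F(\cdot,i)\|^{q_m}\Big)^{1/q_m},$$
where $F(\cdot,i)\in L_{n,m-1}(Y)$ is obtained by fixing the last coordinate.
\end{definition}

We identify $L_{n,m-1}(Y)$, isometrically, with the functions in $L_{n,m}(Y)$ which do not depend on the last coordinate, and we put $L_n(Y)=\bigcup_{m\geq n}L_{n,m}(Y)$. Note that $L_{0,m}(Y)=L_{n,m}(L_{0,n}(Y))$, and that $\|F\|$ is a monotone function of the norms of the values of $F$.

\begin{lemma}\label{minkowski}
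If $Y$ is $s$-normed and $s\leq q_{n+1}$, then $L_n(Y)$ is $s$-normed.
\end{lemma}

\begin{proof}
For $m>n$, the number $\|F\|^s$ is the norm of $(\|F(\cdot,i)\|^s)_{i\in I_m}$ in the normalized space $\ell_{q_m/s}^{l_m}$. Since $q_m/s\geq1$, the lemma follows from Minkowski's inequality by induction on $m$.
\end{proof}

\begin{lemma}\label{convexity}
Let $Z$ be an $r$-Banach space.
\begin{enumerate}
\item $L_0(Z)$ is $p$-normed and has an equivalent $q$-norm for every $q<r$.
\item Let $n\geq1$, let $W$ be a closed subspace of $L_{0,n-1}(Z)$ and let $Y=L_{0,n-1}(Z)/W$ carry the quotient $p$-norm. Then for all $G_1,\dots,G_l\in L_n(Y)$,
$$\Big\|\sum_{i\leq l}G_i\Big\|\leq C_n\,l^{1/q_{n+1}}\max_{i\leq l}\|G_i\|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum norm on $L_{0,n-1}(Z)$ is an $r$-norm, and
$$\|F\|\leq\|F\|_\infty\leq C_n\|F\|.$$
As $L_0(Z)=L_{n-1}(L_{0,n-1}(Z))$, Lemma \ref{minkowski} shows that $L_0(Z)$ has an equivalent $q_n$-norm for every $n$. It also shows that the original norm is a $p$-norm. This gives (1).

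The supremum norm induces an $r$-norm $|\cdot|$ on $Y$ with $\|y\|\leq|y|\leq C_n\|y\|$. The same inequalities hold between the two resulting norms on $L_n(Y)$. The one built from $|\cdot|$ is a $q_{n+1}$-norm by Lemma \ref{minkowski}, and (2) follows.
\end{proof}

\section{Encoding distinguished subspaces}

\begin{definition}
A system is a sequence $\Z=(U_j)_{j\in\omega}$, where $Z=U_0$ is an $r$-Banach space and each $U_j$ is a closed subspace of $Z$. If $\Z'=(U_j')_{j\in\omega}$ is another system, then $\Hom(\Z,\Z')$ is the space of all $S\in\B(Z,Z')$ such that $S[U_j]\subseteq U_j'$ for every $j$.
\end{definition}

For $i\in I_n$ let $\chi_{n,i}$ be the characteristic function of the set of points whose $n$-th coordinate is $i$. We define countable sets $\G_0\subseteq\G_1\subseteq\cdots$ of pairs $(g,j)$, where $g$ is a scalar function and $j\in\omega$. Let $\G_0=\{(1,j):j\in\omega\}$. Given $\G_{n-1}$, select a pair $(g_n,j_n)\in\G_{n-1}$ and put
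$$\G_n=\G_{n-1}\cup\{(g_n\chi_{n,i},j_n):i\in I_n\}.$$
By the usual bookkeeping we arrange that every element of $\G=\bigcup_n\G_n$ is selected at infinitely many stages. If $(g,j)\in\G_n$, then $g$ is a nonzero $\{0,1\}$-valued function of the first $n$ coordinates. These choices are made once and do not depend on any system.

For such a $g$ and $u\in Z$ let $g\otimes u$ be the function $t\mapsto g(t)u$. We have $\|g\otimes u\|=\|g\|\|u\|$, so $g\otimes U_j=\{g\otimes u:u\in U_j\}$ is complete.

\begin{definition}
Given a system $\Z$, let $X_n\subseteq L_{0,n}(Z)$ be the linear span of the spaces $g\otimes U_j$ for $(g,j)\in\G_n$. For $n\geq1$ let $W_n=g_n\otimes U_{j_n}\subseteq X_{n-1}$. By $E(\Z)$ we denote the completion of $\bigcup_nX_n\subseteq L_0(Z)$.
\end{definition}

So $E(\Z)$ is a $p$-Banach space of the same density as $Z$, and it contains $Z$ isometrically as the constant functions. By Lemma \ref{convexity} it has an equivalent $q$-norm for each $q<r$. If $S\in\Hom(\Z,\Z')$, then $F\mapsto S\circ F$ extends to an operator $E(S):E(\Z)\to E(\Z')$ of norm $\|S\|$. The assignment $S\mapsto E(S)$ is linear and preserves compositions and identities.

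\begin{lemma}\label{freezing}
Let $n\geq1$, $F\in X_n$ and $i,i'\in I_n$. Then
$$F(\cdot,i)\in X_{n-1}\quad\text{and}\quad F(\cdot,i)-F(\cdot,i')\in W_n.$$
\end{lemma}

\begin{proof}
It is enough to consider the generators of $X_n$. Those from $X_{n-1}$ do not depend on the $n$-th coordinate. For the remaining ones, $F(\cdot,i)$ is $0$ or $g_n\otimes u$ with $u\in U_{j_n}$.
\end{proof}

At stage $n$ only the vectors of $W_n$ are split. The next lemma says that modulo $W_n$ the space is more convex than this splitting allows.

\begin{lemma}\label{seminorm}
For each $n\geq1$ there is a $p$-seminorm $\rho_n$ on $E(\Z)$ such that:
\begin{enumerate}
\item $\rho_n(F)\leq\|F\|$ for all $F\in E(\Z)$,
\item $\rho_n(F)=\dist(F,W_n)$ for all $F\in X_{n-1}$,
\item $\rho_n(\sum_{i\leq l}F_i)\leq C_n\,l^{1/q_{n+1}}\max_{i\leq l}\|F_i\|$ for all $F_1,\dots,F_l\in E(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
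Let $Y=L_{0,n-1}(Z)/W_n$. By Lemma \ref{freezing} the formula $\Phi(F)=F(\cdot,i)+W_n$ defines a linear map $\Phi:X_n\to Y$ which does not depend on $i\in I_n$. Hence
$$\|\Phi(F)\|\leq\min_{i\in I_n}\|F(\cdot,i)\|\leq\|F\|.$$
Let $m\geq n$ and $F\in X_m$. Regard $F$ as an element of $L_{n,m}(L_{0,n}(Z))$. By repeated use of Lemma \ref{freezing}, all its values lie in $X_n$. So $\Psi(F)=\Phi\circ F$ is an element of $L_{n,m}(Y)$ of norm at most $\|F\|$. This defines a linear contraction $\Psi:\bigcup_mX_m\to L_n(Y)$.

Put $\rho_n(F)=\|\Psi(F)\|$ and extend $\rho_n$ to $E(\Z)$ by continuity. It is a $p$-seminorm satisfying (1). If $F\in X_{n-1}$, then $\Psi(F)$ is constant with value $F+W_n$, which gives (2). Finally, (3) follows from Lemma \ref{convexity} (2).
\end{proof}

\begin{proposition}\label{encoding}
For any systems $\Z$ and $\Z'$, the map $S\mapsto E(S)$ is a linear isometry from $\Hom(\Z,\Z')$ onto $\B(E(\Z),E(\Z'))$.
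\end{proposition}

\begin{proof}
Only the surjectivity needs proof. Let $T:E(\Z)\to E(\Z')$ be an operator. We mark with primes the objects associated with $\Z'$.

\medskip
\noindent{\bf Claim.} $T[g\otimes U_j]\subseteq g\otimes U_j'$ for every $(g,j)\in\G$.

\smallskip
\noindent Proof of the claim: Let $u\in U_j$ and $w=g\otimes u$. Suppose that $(g,j)$ is selected at stage $n$. Then
$$w=\sum_{i\in I_n}g\chi_{n,i}\otimes u,$$
and each summand is an element of $E(\Z)$ of norm $l_n^{-1/q_n}\|w\|$. By Lemma \ref{seminorm} (3) and \eqref{growth},
$$\rho_n'(Tw)\leq C_n\,l_n^{1/q_{n+1}-1/q_n}\|T\|\|w\|\leq\frac{\|T\|\|w\|}{n}.$$
Given $\varepsilon>0$, find $m$ and $F\in X_m'$ with $\|Tw-F\|\leq\varepsilon$. For every $n>m$ at which $(g,j)$ is selected, parts (1) and (2) of Lemma \ref{seminorm} give
$$\dist(F,g\otimes U_j')^p=\rho_n'(F)^p\leq\varepsilon^p+\Big(\frac{\|T\|\|w\|}{n}\Big)^p.$$
There are infinitely many such $n$, so $\dist(Tw,g\otimes U_j')^p\leq2\varepsilon^p$. As $\varepsilon$ is arbitrary and $g\otimes U_j'$ is closed, the claim follows.

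\medskip
Applied to the pairs in $\G_0$, the claim yields $S\in\Hom(\Z,\Z')$ with $T(1\otimes z)=1\otimes Sz$ for all $z\in Z$. We show by induction on $n$ that $T$ and $E(S)$ agree on $X_n$. Suppose that they agree on $X_{n-1}$ and let $u\in U_{j_n}$. By the claim there are $u_i\in Z'$ such that $T(g_n\chi_{n,i}\otimes u)=g_n\chi_{n,i}\otimes u_i$ for $i\in I_n$. Adding these equalities we get
$$\sum_{i\in I_n}g_n\chi_{n,i}\otimes u_i=T(g_n\otimes u)=g_n\otimes Su.$$
The functions $g_n\chi_{n,i}$ are nonzero and disjointly supported, so $u_i=Su$ for every $i$. This completes the induction, and $T=E(S)$ by density.
\end{proof}

\section{Rigid systems of partial functions}

Proposition \ref{encoding} handles countably many conditions, while a nonseparable algebra imposes uncountably many. In this section we prepare the reduction of the second case to the first.

For a set $\Gamma$ and an $r$-Banach space $N$, let $\ell_r(\Gamma,N)$ be the $r$-Banach space of all $y:\Gamma\to N$ with $\|y\|^r=\sum_\gamma\|y(\gamma)\|^r<\infty$. By $e_\gamma\otimes x$ we denote the function equal to $x$ at $\gamma$ and to $0$ elsewhere. A partial function $f$ from $\Gamma$ to $\Gamma$ induces the contraction $D_f$ of $\ell_r(\Gamma,N)$ given by
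$$(D_fy)(\gamma)=\sum\{y(\eta):\eta\in\dom f,\ f(\eta)=\gamma\}.$$

\begin{definition}
A frame is a nonempty set $\Gamma$ with a sequence $(f_k)_{k\in\omega}$ of partial functions from $\Gamma$ to $\Gamma$. A morphism from $(\Gamma,(f_k))$ to $(\Gamma',(f_k'))$ is a family $(y_\nu)_{\nu\in\Gamma}$ in $\ell_r(\Gamma',N)$, for some $r$-Banach space $N$, such that
$$D_{f_k'}y_\nu=y_{f_k(\nu)}\quad\text{whenever }k\in\omega\text{ and }\nu\in\dom f_k.$$
A frame $\Gamma$ is rigid if every morphism from $\Gamma$ to $\Gamma$ has the form $y_\nu=e_\nu\otimes x$ for a single $x\in N$.
\end{definition}

We describe a frame by listing its countably many functions, in the same order for frames which are to be compared. The following facts are immediate from the definition.

\begin{lemma}\label{basic}
Let $(y_\nu)_{\nu\in\Gamma}$ be a morphism from $\Gamma$ to $\Gamma'$ and let $\nu\in\dom f_k$.
\begin{enumerate}
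\item If $f_k$ and $f_k'$ are the identities on their domains, then $\supp y_\nu\subseteq\dom f_k'$.
\item Every $\gamma\in\supp y_{f_k(\nu)}$ equals $f_k'(\gamma')$ for some $\gamma'\in\supp y_\nu$.
\item If $\Gamma'=\Gamma$, one of the functions of the frame is total and constant, and $y_\eta=e_\eta\otimes x_\eta$ for all $\eta\in\Gamma$, then all the $x_\eta$ are equal.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{regular}
Let $\kappa$ be an uncountable regular cardinal. There are rigid frames $\Gamma^i$, $i<\kappa$, of cardinality $\kappa$ such that for $i\neq i'$ every morphism from $\Gamma^i$ to $\Gamma^{i'}$ is zero.
\end{lemma}

\begin{proof}
All the frames have the same underlying set $\Gamma$, which consists of the nonempty finite strictly decreasing sequences of ordinals below $\kappa$. We identify $\alpha<\kappa$ with the sequence of length one, and we write $\last(\nu)$ for the last term of $\nu\in\Gamma$.

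Let $S$ be the set of ordinals below $\kappa$ of cofinality $\omega$. For $\delta\in S$ fix an increasing sequence $(\delta_n)_{n\in\omega}$ with limit $\delta$. Split $S$ into pairwise disjoint stationary sets $S^i_\nu$, for $i<\kappa$ and $\nu\in\Gamma$ (see \cite{jech}), and put $S^i=\bigcup_\nu S^i_\nu$. The functions of $\Gamma^i$ are:
\begin{enumerate}[(a)]
\item the identity on $\kappa$ and the identity on $S^i$,
\item the function deleting the last term of a sequence of length at least two,
\item for each $n$, the function $\delta\mapsto\delta_n$ on $S$,
\item the function on $S^i$ which takes the value $\nu$ on $S^i_\nu$,
\item the total constant function with value $0$.
\end{enumerate}
Let $(y_\nu)_{\nu\in\Gamma}$ be a morphism from $\Gamma^i$ to $\Gamma^{i'}$, where possibly $i=i'$.

\medskip
\noindent{\bf Claim 1.} If $\gamma\in\supp y_\nu$, then $\last(\gamma)\geq\last(\nu)$.

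\smallskip
\noindent Proof of the claim: We use induction on $\last(\nu)$. Let $\beta<\last(\nu)$. The function (b) sends $\nu^\frown\beta$ to $\nu$. By Lemma \ref{basic} (2), the support of $y_{\nu^\frown\beta}$ contains a sequence $\gamma'$ which extends $\gamma$ by one term. Then $\last(\gamma)>\last(\gamma')\geq\beta$. As $\beta<\last(\nu)$ was arbitrary, the claim follows.

\medskip
By (a), the support of $y_\alpha$ is a countable subset of $\kappa$ for each $\alpha<\kappa$. So the set $C$ of all $\delta<\kappa$ such that $\supp y_\alpha\subseteq\delta$ for every $\alpha<\delta$ is closed and unbounded.

\medskip
\noindent{\bf Claim 2.} If $\delta\in C\cap S^i$, then $\supp y_\delta\subseteq\{\delta\}\cap S^{i'}$.

\smallskip
\noindent Proof of the claim: By (a) and Claim 1 the support of $y_\delta$ is included in $S^{i'}\setminus\delta$. Let $\gamma\in S^{i'}$ and $\gamma>\delta$. For large $n$ we have $\gamma_n\geq\delta$, and so, by (c) and the definition of $C$,
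$$0=y_{\delta_n}(\gamma_n)=\sum\{y_\delta(\eta):\eta\in S,\ \eta_n=\gamma_n\}.$$
For each $\eta\in S\setminus\{\gamma\}$ we have $\eta_n\neq\gamma_n$ for all large $n$, since the two sequences have different limits. As $\sum_\eta\|y_\delta(\eta)\|^r<\infty$, the sums above converge to $y_\delta(\gamma)$. Hence $y_\delta(\gamma)=0$, which proves the claim.

\medskip
Now let $\nu\in\Gamma$ and pick $\delta\in C\cap S^i_\nu$. If $i\neq i'$, then $y_\delta=0$ by Claim 2, and so $y_\nu=0$ by (d). If $i=i'$, then $y_\delta=e_\delta\otimes x_\nu$ for some $x_\nu$, and so $y_\nu=e_\nu\otimes x_\nu$ by (d). In this case all the $x_\nu$ are equal by (e) and Lemma \ref{basic} (3).
\end{proof}

\begin{proposition}\label{frames}
There is a rigid frame of every infinite cardinality $\kappa$.
\end{proposition}

\begin{proof}
For $\kappa=\omega$ take the identities on the singletons of $\omega$ and a total constant function. For uncountable regular $\kappa$ use Lemma \ref{regular}.

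Let $\kappa$ be singular. Choose uncountable regular cardinals $\lambda_i<\kappa$, $i<\cf\kappa$, with supremum $\kappa$, and rigid frames $\Gamma_i$ of cardinality $\lambda_i$. Lemma \ref{regular}, applied to $\max(\cf\kappa,\omega_1)$, gives rigid frames $\Delta_i$, $i<\cf\kappa$, of cardinality less than $\kappa$ with only zero morphisms between distinct ones.

Let $\Gamma$ be the disjoint union of the sets $\Gamma_i\times\Delta_i$. For each $k$ we equip $\Gamma$ with two functions. On $\Gamma_i\times\Delta_i$ one of them applies the $k$-th function of $\Gamma_i$ to the first coordinate, and the other applies the $k$-th function of $\Delta_i$ to the second coordinate. We also add a total constant function.

Let $(y_{(\nu,d)})$ be a morphism from $\Gamma$ to $\Gamma$. For fixed $\nu\in\Gamma_i$ and $\gamma\in\Gamma_{i'}$, the family $(y_{(\nu,d)}(\gamma,\cdot))_{d\in\Delta_i}$ is a morphism from $\Delta_i$ to $\Delta_{i'}$. So it is zero if $i\neq i'$, and it has the form $(e_d\otimes z_\nu(\gamma))_{d\in\Delta_i}$ if $i=i'$. Thus
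$$y_{(\nu,d)}=\sum_{\gamma\in\Gamma_i}e_{(\gamma,d)}\otimes z_\nu(\gamma)\qquad(\nu\in\Gamma_i,\ d\in\Delta_i).$$
It follows that $(z_\nu)_{\nu\in\Gamma_i}$ is a morphism from $\Gamma_i$ to $\Gamma_i$. Therefore $y_{(\nu,d)}=e_{(\nu,d)}\otimes x_i$ for some $x_i$, and Lemma \ref{basic} (3) completes the proof.
\end{proof}

\section{The construction and the properties of the spaces}

\begin{definition}
Let $\Lambda$ be a nonempty set. A $\Lambda$-module is an $r$-Banach space $M$ with a family $(a_\lambda)_{\lambda\in\Lambda}$ of operators on $M$ of norm at most one. $\Hom_\Lambda(M,M')$ is the space of all $S\in\B(M,M')$ such that $Sa_\lambda=a_\lambda'S$ for every $\lambda\in\Lambda$.
\end{definition}

\begin{theorem}\label{embedding}
Let $\kappa\geq|\Lambda|$ be an infinite cardinal. There is a functor $M\mapsto X(M)$ from $\Lambda$-modules to $p$-Banach spaces such that:
\begin{enumerate}
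\item it maps each $\Hom_\Lambda(M,M')$ linearly and isometrically onto $\B(X(M),X(M'))$,
\item $X(M)$ contains an isometric copy of $\ell_r(\kappa,M)$, and for $M\neq\{0\}$ its density is $\max(\kappa,\dens M)$,
\item $X(M)$ has an equivalent $q$-norm for every $q<r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a rigid frame $(\Gamma,(f_k))$ of cardinality $\kappa$ and a surjection $\gamma\mapsto\lambda(\gamma)$ from $\Gamma$ onto $\Lambda$. For a $\Lambda$-module $M$ let $H=\ell_r(\Gamma,M)$, and let $Q$ be the contraction of $H$ given by $(Qy)(\gamma)=a_{\lambda(\gamma)}y(\gamma)$. Let $\Z(M)$ be the system consisting of the space $Z=H\oplus_rH$, the subspaces $H\oplus\{0\}$ and $\{0\}\oplus H$, and the graphs of the identity, of $Q$ and of all the $D_{f_k}$. We put
$$X(M)=E(\Z(M)).$$
Then (2) and (3) are clear.

An operator from $Z$ to $Z'$ which respects the two summands and the graph of the identity has the form $T\oplus T$ with $T\in\B(H,H')$, and it has norm $\|T\|$. It respects the remaining graphs if and only if $TQ=Q'T$ and $TD_{f_k}=D_{f_k}T$ for all $k$.

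Suppose that $T$ commutes with all the $D_{f_k}$. For each $x\in M$ the family $(T(e_\nu\otimes x))_{\nu\in\Gamma}$ is a morphism from $\Gamma$ to $\Gamma$. By the rigidity of $\Gamma$ there is $Sx\in M'$ such that $T(e_\nu\otimes x)=e_\nu\otimes Sx$ for all $\nu$. So $S\in\B(M,M')$, the operator $T$ applies $S$ coordinatewise, and $\|T\|=\|S\|$. Conversely, every $T$ of this form commutes with all the $D_{f_k}$. For such a $T$ the equality $TQ=Q'T$ says precisely that $S\in\Hom_\Lambda(M,M')$.

We have identified $\Hom_\Lambda(M,M')$ with $\Hom(\Z(M),\Z(M'))$, linearly, isometrically and compatibly with compositions. Now (1) follows from Proposition \ref{encoding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be a dense subset of the unit ball of $A$ with $|D|\leq\kappa$, and let $\Lambda$ be the disjoint union of $D$ and $\kappa$. For $B\subseteq\kappa$ let $M_B$ be the space $A$ with the following operators. For $d\in D$ put $a_dx=xd$. For $\alpha<\kappa$ let $a_\alpha$ be the identity if $\alpha\in B$ and zero otherwise.

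If $S\in\Hom_\Lambda(M_B,M_B)$, then $S(d)=S(1)d$ for all $d\in D$. So $S$ is the left multiplication by $S(1)$, and $\|S\|=\|S(1)\|$. Conversely, all left multiplications belong to $\Hom_\Lambda(M_B,M_B)$. Hence this algebra is isometrically isomorphic to $A$. If $B\neq B'$ and $\alpha$ belongs to exactly one of these sets, then $Sa_\alpha=a_\alpha'S$ forces $S=0$. By Theorem \ref{embedding} the spaces $X(M_B)$, $B\subseteq\kappa$, are as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Let $Y$ be the given space and let $\{z_\alpha:\alpha<\kappa\}$ be a dense subset of its unit ball. On $M=\ell_r(\kappa)\oplus_rY$ consider the following contractions, all of them vanishing on $Y$:
\begin{itemize}
\item the projections onto the coordinates of $\ell_r(\kappa)$,
\item the operator sending each $e_\alpha$ to $e_0$,
\item the operator sending each $e_\alpha$ to $z_\alpha$.
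\end{itemize}
Suppose that $S$ commutes with all of them. The projections give $Se_\alpha=c_\alpha e_\alpha$ for some scalars $c_\alpha$. The second operator gives $c_\alpha=c_0$, and the third gives $Sz_\alpha=c_0z_\alpha$. So $S$ is a scalar multiple of the identity. By Theorem \ref{embedding} the space $X(M)$ is rigid, has density $\kappa$ and contains $Y$ isometrically.
\end{proof}

\section{Proper classes and generic extensions}

In this section we fix $p<r<1$. A graph is a nonempty set with a binary relation, and $\Hom(G,H)$ is the set of relation preserving maps from $G$ to $H$. The use of countable graphs in the next proof follows \cite{prz}.

\begin{proposition}\label{graphs}
To every graph $G$ one can assign a nonzero $p$-Banach space $X_G$ so that $\B(X_G,X_H)$ is linearly isometric to $\ell_r(\Hom(G,H))$ for all graphs $G$ and $H$.
\end{proposition}

\begin{proof}
Let $C$ and $C'$ range over the graphs whose vertices are natural numbers, and let $\Lambda$ be the disjoint union of the sets $\Hom(C,C')$. Let $M_G$ be the $\ell_r$-space over the disjoint union of the sets $\Hom(C,G)$. For $\varphi\in\Hom(C,C')$ put $a_\varphi e_h=e_{h\circ\varphi}$ if $h\in\Hom(C',G)$, and $a_\varphi e_h=0$ otherwise. Let $X_G=X(M_G)$, where the functor is given by Theorem \ref{embedding} for $\kappa=2^\omega$. It is enough to compute $\Hom_\Lambda(M_G,M_H)$.

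Each $\mu\in\ell_r(\Hom(G,H))$ defines an element $S_\mu$ of this space by
$$S_\mu e_h=\sum_\psi\mu(\psi)e_{\psi\circ h},$$
and $\|S_\mu\|\leq\|\mu\|$. Equality holds because the countably many elements of $\supp\mu$ have distinct restrictions to some countable subgraph of $G$.

Now let $S\in\Hom_\Lambda(M_G,M_H)$. Since $S$ commutes with the action of the identity of $C$, we have $Se_h\in\ell_r(\Hom(C,H))$ for $h\in\Hom(C,G)$. For a countable induced subgraph $B$ of $G$, choose an isomorphism $h$ of some $C$ onto $B$ and use it to transport $Se_h$ to an element $\mu_B\in\ell_r(\Hom(B,H))$. As $S$ commutes with all the $a_\varphi$, the result does not depend on $h$, and for $B\subseteq B'$ we have
$$\mu_B(\psi)=\sum\{\mu_{B'}(\psi'):\psi'|B=\psi\}.$$
Thus $\|\mu_B\|$ increases with $B$ and is bounded by $\|S\|$. A countable union of countable subgraphs is countable, so the supremum of these norms is attained at some $B_0$.

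Since $r<1$, the equality $|\sum_ic_i|^r=\sum_i|c_i|^r$ holds only when at most one $c_i$ is nonzero. Hence for $B\supseteq B_0$ restriction is a bijection from $\supp\mu_B$ onto $\supp\mu_{B_0}$ which preserves the coefficients. The extensions of a given $\psi\in\supp\mu_{B_0}$ obtained in this way are compatible, and their union is a homomorphism from $G$ to $H$. This gives $\mu\in\ell_r(\Hom(G,H))$ which induces every $\mu_B$. Each $h\in\Hom(C,G)$ factors through a countable induced subgraph of $G$, so $S=S_\mu$.
\end{proof}

We work with classes in G\"odel--Bernays set theory with global choice. Vop\v enka's principle says that in every proper class of structures for a fixed set of symbols, some member embeds elementarily into another. It is equivalent to the statement that every proper class of graphs has distinct members with a homomorphism between them \cite[Chapter 6]{ar}.

\begin{proof}[Proof of Theorem \ref{limits} (1)]
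Regard a $p$-Banach space as a structure with addition, the multiplications by scalars and the predicates $\|x\|<t$ for rational $t$. An embedding of such structures is a linear isometry, which gives one implication. If the principle fails, take a proper class of graphs with no homomorphisms between distinct members. By Proposition \ref{graphs} the spaces $X_G$ are nonzero, and there is no nonzero operator between two of them coming from distinct graphs. In particular they are pairwise distinct, and so they form a proper class.
\end{proof}

A coloured tree is a nonempty set of finite sequences, closed under initial segments, together with a function from this set into $\omega$. A homomorphism of coloured trees is a map preserving lengths, initial segments and colours. We need the following theorem of Shelah \cite{shelah82}, in the form used in \cite{gs}.

\begin{theorem}\label{trees}
If $\kappa$ is infinite and $\kappa\not\to(\omega)^{<\omega}_2$, then there are coloured trees $T_\alpha$, $\alpha<\kappa$, of cardinality at most $\kappa$ such that in no generic extension is there a homomorphism from $T_\alpha$ to $T_\beta$ with $\alpha\neq\beta$.
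\end{theorem}

\begin{proof}[Proof of Theorem \ref{limits} (2)]
Assume first that $\kappa\not\to(\omega)^{<\omega}_2$. Let $\Gamma$ be the disjoint union of the trees from Theorem \ref{trees}, and let $o_\alpha$ be the root of $T_\alpha$. The functions of the frame $\Gamma$ are:
\begin{itemize}
\item the identity on the set of roots and the identities on the colour classes,
\item the function sending each node other than a root to its predecessor,
\item a bijection from the set of roots onto $\Gamma$,
\item a total constant function.
\end{itemize}

We check that $\Gamma$ is rigid in every generic extension. Work in one, and let $(y_\nu)$ be a morphism from $\Gamma$ to $\Gamma$. The support of $y_{o_\alpha}$ consists of roots. Suppose that it contains $o_\beta$, and put $h(o_\alpha)=o_\beta$. If $h(\nu)\in\supp y_\nu$ has been defined and $\nu'$ is an immediate successor of $\nu$, then by Lemma \ref{basic} (2) we can choose an immediate successor $h(\nu')\in\supp y_{\nu'}$ of $h(\nu)$. By Lemma \ref{basic} (1) the resulting map $h:T_\alpha\to T_\beta$ preserves colours, so $\beta=\alpha$. Thus $y_{o_\alpha}$ is supported on $\{o_\alpha\}$. The bijection now shows that every $y_\nu$ is supported on $\{\nu\}$, and Lemma \ref{basic} (3) gives the rigidity.

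Construct $X=X(\K)$ from this frame as in the proof of Theorem \ref{embedding}, where $\Lambda$ is a singleton acting as the identity. Then $X$ has density $\kappa$. Consider the combinations, with rational (or complex rational) coefficients, of the vectors $g\otimes u$, where $(g,j)\in\G$ and $u\in U_j$ has finite support and such coordinates. They are dense in $X$, and their norms are given by an absolute formula. So in any generic extension the completion of $X$ is the space constructed there from the same frame. That space is rigid by the proof of Theorem \ref{embedding}.

Now assume that $\kappa\to(\omega)^{<\omega}_2$ and let $X$ be a $p$-Banach space of density $\kappa$. We use a standard game argument (compare \cite{bgs}). Let $D\subseteq X$ be a dense subspace of cardinality $\kappa$ over a countable dense subfield of $\K$. Regard $D$ as a structure for a countable language, with the vector operations and the predicates $\|x\|<t$ for rational $t$. Fix a bijection $b:\kappa\to D$ and a nonzero $x_0\in D$.

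For a large regular $\theta$, expand $(H_\theta,\in)$ by constants for $D$, $b$, $x_0$ and by Skolem functions. This structure has indiscernibles $\alpha_0<\alpha_1<\cdots$ in $\kappa$ \cite[Theorem 9.3]{kanamori}. Let $\mathcal H$ be their Skolem hull and let $s:\mathcal H\to\mathcal H$ be the elementary embedding with $s(\alpha_n)=\alpha_{n+1}$.

In round $n$ of the game, player I chooses $d_n\in D$ and player II answers with $d_n'\in D$. Player II wins if for every $n$ the tuples
$$(x_0,b(\alpha_0),d_0,\dots,d_n)\quad\text{and}\quad(x_0,b(\alpha_1),d_0',\dots,d_n')$$
satisfy the same atomic formulas. The game is closed for II, hence determined. If I had a winning strategy, he would have one in $\mathcal H$, and II would defeat it by playing $d_n'=s(d_n)$. So II has a winning strategy.

In a generic extension where $D$ is countable, apply this strategy to an enumeration of $D$. Every finite part of this play belongs to the ground model, so II does not lose. We obtain an embedding of $D$ into itself which fixes $x_0$ and sends $b(\alpha_0)$ to $b(\alpha_1)\neq b(\alpha_0)$. It extends to a linear isometry of the completion into itself which is not a scalar multiple of the identity. Hence $X$ is not absolutely rigid.
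\end{proof}

\end{document}
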